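# Coupling–forcing induced coherence for every delay: an unbounded band and its edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically forced Duffing oscillator coupled to a time-delayed driver can oscillate more strongly than it does alone, with a spectrum peaked at the forcing frequency. This *coupling–forcing induced coherence* has been observed numerically for regular drivers and a few initial conditions. Here we prove that it occurs for every delay, including chaotic and externally forced drivers, in an unbounded band of the forcing plane. Inside the band, every coupled motion has a divergent spectral sharpness and an amplitude more than 1.56 times that of the stable low-amplitude uncoupled state. At large forcing frequency, the edges of the band follow two saddle-node curves that do not depend on the delay. The effect survives bidirectional coupling. We also prove coherence in an explicit region around the numerically observed onset.

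## I. Introduction

Mechanical resonators, electronic circuits and neural populations often receive a periodic signal together with an input from another dynamical system. When that input is irregular and the receiver is multistable, it is difficult to know whether an amplification seen along one trajectory will appear along another.

Coccolo and Sanjuán have studied a Duffing oscillator driven by a delayed one, reporting coupling-induced resonance [1], transmitted resonance [2] and coupling–forcing resonance [3]. Their recent work [4] identifies coupling–forcing induced coherence by two conditions: an amplitude gain of at least 1.5 over the uncoupled oscillator, and a spectral peak at the forcing frequency. They find such a region numerically for stationary and periodic drivers, but typically not at larger delays. Their theory gives the onset frequency for a stationary driver. They leave open the boundaries for a time-dependent driver, the role of multistability, and bidirectional coupling.

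The mechanism used below is the classical Duffing jump. Jump curves are usually obtained from approximate amplitude equations [5,6], and the attractors that compete near them have been explored numerically [7]. A jump curve only records the loss of one periodic orbit. It does not exclude small subharmonic or chaotic motions beyond it. Projections onto the forcing harmonic give rigorous obstructions to periodic motion [8,9], but they do not generally locate the jump.

In this work, we show that *all* small motions disappear at the jump, up to an error proportional to the size of the driver input. The coupling displaces the jump, and this opens a coherent band whatever the driver does. The main tool is a version of Massera's theorem [10] for aperiodic inputs. It rests on Brouwer's theorem [11] and on the idea, used by Franks [12], of turning a chain into a periodic orbit of a modified map.

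We introduce the model in Sec. II and analyze the coherent band in Sec. III. Section IV contains the conclusions, and the Appendix proves two auxiliary estimates. All results are analytical.

## II. Model

We consider the system of Ref. [4], writing $\omega$ for the frequency called $\omega_2$ there:

$$\text{Driver}\rightarrow\quad \ddot x_1+\mu\dot x_1+\gamma x_1(t-\tau)-x_1+x_1^3=F\cos\omega_1t,\tag{1}$$

$$\text{Response}\rightarrow\quad \ddot x_2+\mu\dot x_2-x_2+x_2^3=C(x_1-x_2)+f\cos\omega t.\tag{2}$$

The reference values are $\mu=0.01$, $\gamma=-0.5$, $C=1.66$ and $F=0$. We allow any fixed $\mu>0$, $C>0$, $\gamma$ and $F$. Positive constants $c,c'$ depend at most on these four parameters and may change from line to line.

We need only one property of the driver. For $\ddot x+\mu\dot x+\lambda x+x^3=p(t)$, let

$$W=\tfrac12\dot x^2+\tfrac\mu2x\dot x+\tfrac{\mu^2}4x^2+\tfrac\lambda2x^2+\tfrac14x^4+W_0 .$$

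For a large constant $W_0$, this is comparable to $1+\dot x^2+x^4$, and

$$\dot W=-\tfrac\mu2(\dot x^2+\lambda x^2+x^4)+p\left(\dot x+\tfrac\mu2x\right)\le-cW+c'(1+p^2).\tag{3}$$

For the driver, this gives $\dot W\le-cW+\frac c2W(t-\tau)+c'$. Halanay's inequality [13] then yields $\limsup W\le2c'/c$. Thus $x_1,\dot x_1,\ddot x_1$ are eventually bounded by a constant independent of $\tau$, $\omega_1$ and the history. By Eq. (3), every response is also bounded, together with its velocity.

### Rescaled response and its jump point

Setting $s=\omega t$ and $x_2=-\omega y(s)$, we obtain

$$y''+\delta y'+ky+y^3=-P\cos s+u(s),\tag{4}$$

$$\delta=\frac\mu\omega,\qquad k=\frac{C-1}{\omega^2},\qquad P=\frac f{\omega^3},\qquad u(s)=-\frac{C\,x_1(s/\omega)}{\omega^3}.$$

We first set $u=0$ and construct antiperiodic solutions, $y(s+\pi)=-y(s)$, parametrized by their first harmonic (compare Ref. [14]). Let $Q$ remove the first harmonic, and let $\|\cdot\|$ be the sum of the moduli of the Fourier coefficients. This norm is submultiplicative and dominates the supremum. For $y=a\cos s+r$ with $r=Qr$, the higher harmonics satisfy

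$$r=\mathcal GQ(a\cos s+r)^3,\tag{5}$$

where $\mathcal G$ divides the $n$th coefficient by $n^2-k-i\delta n$, for odd $|n|\ge3$.

For $k=\delta=0$, $|a|\le4/3$ and $\|r\|\le1/4$, the right side has norm at most $[(|a|+\frac14)^3-\frac34|a|^3]/9<0.244$. Its Lipschitz constant in $r$ is at most $(19/12)^2/3<0.84$. Hence, for small $k,\delta$, Eq. (5) has a unique solution in this ball, analytic in the parameters. The function $y_a=a\cos s+r$ obeys

$$y_a''+\delta y_a'+ky_a+y_a^3=-\mathrm{Re}(\Phi e^{is}),\qquad \Phi=(1-k-i\delta)a-\frac1\pi\int_0^{2\pi}y_a^3e^{-is}ds.\tag{6}$$

A time shift of $y_a$ therefore solves Eq. (4) with $u=0$ and $P=|\Phi(a;k,\delta)|$.

Now take $k=\delta=0$ and $a>0$. Iteration of Eq. (5) from $r=0$ shows that $r=\sum r_n\cos ns$, where each $r_n$ is a power series in $a$ with nonnegative coefficients. Consequently $\Phi=a-\frac34a^3-\cdots$ has only nonpositive coefficients after the first, and $\Phi''<0$.

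Put $\rho=\|r\|$. Multiplying the coefficients in Eq. (5) by $n^2$ and summing gives

$$9r_3+25(\rho-r_3)\le\tfrac14a^3+3a^2\rho-\tfrac34a^2r_3+3a\rho^2+\rho^3 .$$

Thus $(9-\frac94a^2)\rho\le\frac14a^3+3a\rho^2+\rho^3$. Since $\rho\le1/4$, it follows that

$$\rho<0.14\quad(a\le4/3),\qquad \rho<0.01\quad(a\le2/3).\tag{7}$$

We also have

$$0<a-\tfrac34a^3-\Phi(a)\le\tfrac34a^2\rho+3a\rho^2+\rho^3 .$$

These bounds give $\Phi(2/3)>0.44$, while $\Phi'(2/3)<0$ and $\Phi<0.44$ on $[0,0.61]$. So $\Phi$ has a unique maximum $P_*=\Phi(a_*)$, which is nondegenerate, with

$$0.61<a_*<\tfrac23,\qquad 0.44<P_*<\tfrac49.\tag{8}$$

We write $y_*=y_{a_*}$. Moreover, $\Phi(1.2)>-0.33$ and $\Phi(4/3)<-4/9$, so $\Phi(a_L)=-P_*$ at a unique $a_L\in(1.2,4/3)$.

For small $k,\delta$, let $P_*(k,\delta)$ be the maximum of $|\Phi|$ on $[0,2/3]$. It is smooth by nondegeneracy, and even in $\delta$ by time reversal. The *small orbit* is the solution on the increasing branch of $|\Phi|$ that ends at this maximum. The *large orbit* is the solution with $a$ near $a_L$, which exists for $P$ near $P_*$.

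In the original units, the small orbit ends on the saddle-node curve

$$f_C(\omega)=\omega^3P_*\!\left(\frac{C-1}{\omega^2},\frac\mu\omega\right).$$

The uncoupled curve is $f_0(\omega)$. Let $b=-\partial_kP_*(0,0)=-\partial_k\Phi(a_*;0,0)$. Differentiating Eq. (5) gives $\partial_kr=\mathcal Gr+\mathcal GQ(3y_*^2\partial_kr)$, so $\partial_kr$ has nonnegative coefficients and norm below $0.0014$. Equation (6) then gives $0\le b-a_*<0.002$. Therefore,

$$f_C=P_*\omega^3+O(\omega),\qquad f_0-f_C=bC\omega+O(\omega^{-1}),\qquad 0.61<b<0.67.\tag{9}$$

## III. Analysis of the coherent band

### A. Diagnostics and main result

We use the long-time, continuous versions of the diagnostics of Ref. [4]. The amplitude is $A=\limsup x_2-\liminf x_2$. The gain is $G=A^{(C)}/A^{(0)}$, where $A^{(0)}$ belongs to an uncoupled motion at the same $(f,\omega)$.

With the Hann average $\langle h\rangle_T=\frac2T\int_0^T\sin^2(\pi t/T)\,h\,dt$, the spectrum and the sharpness are

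$$S_T(\Omega)=\left|\left\langle(x_2-\langle x_2\rangle_T)e^{-i\Omega t}\right\rangle_T\right|,\qquad \eta_T=S_T(\omega)/\overline{S_T}.$$

The bar denotes the mean over any fixed frequency interval. Coherence requires $G\ge1.5$ and $\eta_T>1$.

**Theorem 1.** *There are positive constants $K,\omega_0,\epsilon$, depending only on $\mu,C,\gamma,F$, such that the following holds for $\omega\ge\omega_0$, every $\tau\ge0$, every $\omega_1$ and every driver history.*

*(a) Inside the band*

$$f_C(\omega)+K\le f<f_0(\omega),\tag{10}$$

*the uncoupled small orbit is asymptotically stable, with $A^{(0)}<1.354\,\omega$. Every coupled response, whatever its initial condition, satisfies*

$$A^{(C)}\ge2.12\,\omega,\qquad G>1.56,\qquad \eta_T\to\infty\quad(T\to\infty).$$

*One of these responses is exponentially stable and has more than 98% of its variance at frequency $\omega$.*

*(b) Below the band, for $\omega^3/4\le f\le f_C-1$, there is an exponentially stable coupled response whose gain over the uncoupled small orbit tends to 1, uniformly as $\omega\to\infty$.*

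*(c) Above the band, for $f_0<f\le f_0+\epsilon\omega^3$, there is an exponentially stable coupled response with $G<1.4$ relative to every uncoupled motion.*

Stability of a coupled response refers to perturbations of $(x_2,\dot x_2)$ with the driver trajectory fixed. Parts (b) and (c) show that the edges are sharp. The upper edge is exact, and the lower edge is determined to $O(1)$ in a band of width about $bC\omega$.

We begin with the spectral statement.

**Lemma 1.** *There is $f_1$, independent of $\omega,\tau,\omega_1$ and the initial data, such that $\eta_T\to\infty$ whenever $f>f_1$. If $x_1$ tends to a constant, this holds for every $f>0$.*

*Proof.* Plancherel's identity gives $\overline{S_T}=O(T^{-1/2})$. It is therefore enough to exclude $\langle x_2e^{-i\omega t}\rangle_T\to0$ along a sequence $T\to\infty$.

Suppose this happens, and pass to a subsequence on which the averages below converge. Derivatives of bounded functions have zero limiting average. Multiplying Eq. (2) by $\dot x_2$, $x_2$ and $\cos\omega t$ gives

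$$\begin{aligned}\mu\langle\dot x_2^2\rangle&=C\langle x_1\dot x_2\rangle,\\ \langle x_2^4\rangle+(C-1)\langle x_2^2\rangle&=\langle\dot x_2^2\rangle+C\langle x_1x_2\rangle,\\ f/2&=\langle(x_2^3-Cx_1)\cos\omega t\rangle.\end{aligned}\tag{11}$$

By the driver bound and Hölder's inequality, these identities successively bound $\langle\dot x_2^2\rangle$, $\langle x_2^4\rangle$ and $f$.

If $x_1$ tends to a constant, the first identity gives $\langle\dot x_2^2\rangle=0$. Integration by parts in the third then gives $f=0$. ∎

### B. Baseline and locked states

**Lemma 2.** *Let $C\ge0$ be fixed and $\omega$ large.*

*(i) For $u=0$, the small orbit is asymptotically stable when $1/4\le P<P_*(k,\delta)$. So is the large orbit when $P$ is near $P_*$.*

*(ii) Take the large orbit, or the small orbit with $1/4\le P\le P_*(k,\delta)-\omega^{-3}$. With the driver present, Eq. (4) has an exponentially stable solution that eventually stays within $O(\omega^{-9/4})$ of that orbit.*

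*Proof.* The linearization $L=d^2/ds^2+\delta\,d/ds+k+3y_a^2$ has period $\pi$. Its monodromy matrix $\Gamma$ has determinant $e^{-\pi\delta}<1$. Stability therefore follows if $\det(I-\Gamma)$ and $\det(I+\Gamma)$ are both positive.

At $k=\delta=0$ we use the oscillation theorem for Hill's equation [15]. The lowest periodic eigenvalues $\lambda_j$ and antiperiodic eigenvalues $\lambda_j'$ of the form $q(h)=\int_0^\pi(h'^2-3y_a^2h^2)\,ds$ satisfy $\lambda_0<\lambda_1'\le\lambda_2'<\lambda_1$. One has $\mathrm{tr}\,\Gamma<2$ if $\lambda_0<0<\lambda_1$, and $|\mathrm{tr}\,\Gamma|<2$ if $\lambda_2'<0<\lambda_1$.

*Periodic eigenvalues.* Since $q(1)<0$, we have $\lambda_0<0$. By Eq. (7) and the Cauchy–Schwarz inequality,

$$3y_a^2\le3(a+\rho)(a\cos^2s+\rho)\le3.57+2.95\cos2s.$$

For real $h=\sum_{n\ne0}h_ne^{2ins}$, the mean of $h^2\cos2s$ is $2\sum_{n\ge1}\mathrm{Re}(h_n\bar h_{n+1})$. Use $|h_1h_2|\le|h_1|^2/8+2|h_2|^2$ for the first term and equal weights for the others. This gives

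$$\frac{q(h)}{2\pi}\ge(4-3.94)|h_1|^2+\sum_{n\ge2}(4n^2-11)|h_n|^2.$$

Hence $\lambda_1>0$. By continuity, $\det(I-\Gamma)\ge c$ on both branches for small $k,\delta$.

*Large orbit.* Here $\Phi<0$, and Eq. (6) gives

$$q(y_a')=\tfrac\pi2a\Phi<0,\qquad q(y_a)=\tfrac\pi2a\Phi-2\int_0^\pi y_a^4\,ds<0.$$

These two antiperiodic functions have opposite parity, so $q$ is negative on their span and $\lambda_2'<0$. Thus $|\mathrm{tr}\,\Gamma|<2$, with a margin that persists at nearby parameters.

*Small orbit.* Put $J=\partial_a|\Phi|>0$. Eliminating the higher harmonics reduces $L$, on antiperiodic functions, to the derivative of the map $ae^{i\theta}\mapsto-\Phi e^{i\theta}$. This derivative has determinant $|\Phi|J/a$, and it has rank one at the saddle-node. Thus $L^{-1}$ has norm $O(1/J)$, and $I+\Gamma$ stays away from the zero matrix.

A solution of $Lh=0$ on $[0,\pi]$ with initial vector $Z$ can be made antiperiodic by adding a cubic polynomial of size $O(|(I+\Gamma)Z|)$. Hence $|Z|\le c|(I+\Gamma)Z|/J$. The two singular values of $I+\Gamma$ are therefore at least $cJ$ and $c$.

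The determinant of $I+\Gamma$ does not vanish along the increasing branch, and it equals 4 at $a=k=\delta=0$. So $\det(I+\Gamma)\ge cJ$, which completes (i).

*Adding the driver.* For the small orbit in (ii), nondegeneracy of the maximum gives $J\ge c\omega^{-3/2}\gg\delta^2$. The unimodular matrix $\tilde\Gamma=e^{\pi\delta/2}\Gamma$ then has trace $2\cos\vartheta$ with $\sin^2\vartheta\ge cJ$. The identity $\tilde\Gamma^n\sin\vartheta=\tilde\Gamma\sin n\vartheta-I\sin(n-1)\vartheta$ bounds the propagator of $L$ by

$$c\,\omega^{3/4}e^{-\delta(s-s')/2},\qquad s\ge s'.\tag{12}$$

This bound also holds for the large orbit. In both cases, the inverse of $L$ on a half-line, with zero initial data, has supremum norm $O(\omega^{7/4})$.

Let $y_p$ be the orbit and let $h$ be the $\pi$-periodic solution of $Lh=1$. Both $h$ and $h'$ are uniformly bounded, because $\det(I-\Gamma)\ge c$. Substituting $y=y_p+uh+\xi$ gives

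$$L\xi=-(u''h+2u'h'+\delta u'h)-3y_p(uh+\xi)^2-(uh+\xi)^3.$$

At late times, $u=O(\omega^{-3})$ and the first bracket is $O(\omega^{-4})$. Applying $L^{-1}$ gives a self-map of a ball of radius $c\omega^{-9/4}$, with Lipschitz constant $O(\omega^{-1/2})$. Its fixed point is the required solution.

The linearization about this solution differs from $L$ by $O(\omega^{-9/4})$. Since $\omega^{3/4}\omega^{-9/4}\ll\delta$, Eq. (12) and Gronwall's inequality give exponential stability. ∎

The uncoupled oscillator thus has at least two attractors in the band (10). Relative to its large orbit, the large coupled response has a gain close to 1. A choice of baseline is therefore unavoidable, and Theorem 1(a) uses the low-amplitude attractor.

### C. The effect of an arbitrary delay

We now exclude all small coupled motions. The first step replaces the unknown driver by an antiperiodic input of essentially the same size.

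**Lemma 3.** *Let $N:\mathbb R^2\to\mathbb R$ be odd and globally Lipschitz, and let $u$ be continuous with $\limsup|u|<U'$. Suppose that*

$$y''+N(y,y')=-P\cos s+u(s)$$

*has a solution with $(y,y')$ bounded as $s\to\infty$. Then the same equation has an antiperiodic solution for some piecewise continuous antiperiodic input $v$, in place of $u$, with $|v|\le U'$.*

*Proof.* Call a $C^1$, piecewise $C^2$ function $Y$ an *$n$-loop* if $Y(s+n\pi)=(-1)^nY(s)$ and its residual $Y''+N(Y,Y')+P\cos s$ has modulus at most $U'$. We need a 1-loop.

The bounded sequence $(-1)^j(y,y')(j\pi)$ has arbitrarily close pairs of late terms. Adding a small cubic polynomial on the last half-period between such a pair closes the gap and keeps the residual below $U'$. So an $n$-loop $Y$ exists, and we take $n$ minimal.

Suppose $n\ge2$, and consider the strands

$$Z_j(s)=(-1)^j(Y,Y')(s+j\pi),\qquad 0\le s\le\pi,\quad 0\le j<n.$$

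Each solves the equation with some input $v_j$, where $|v_j|\le U'$. If $Z_i(s)=Z_j(s)$ for some $s$ and $i<j$, the piece of $Y$ between these two points extends to a $(j-i)$-loop, contrary to minimality. At equal times, the strands are therefore separated by some $2d>0$.

Now use the feedback input

$$V(s,Z)=\sum_jv_j(s)\max\{0,\,1-|Z-Z_j(s)|/d\},\qquad Z=(y,y').$$

It is Lipschitz in $Z$ and satisfies $|V|\le U'$. The resulting flow over $[0,\pi]$, followed by $Z\mapsto-Z$, is an orientation-preserving homeomorphism of the plane. It permutes the points $Z_j(0)$ cyclically.

By Brouwer's theorem [11,12], an orientation-preserving homeomorphism of the plane with a periodic point has a fixed point. That fixed point gives a 1-loop. ∎

Lemma 3 is of no use for the cubic force itself, because the large orbit exists. We therefore change the force outside $|y|\le1.2$ so as to remove that orbit. Let $w$ be the odd continuous function with

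$$w(y)=\begin{cases}y^3-y,&0\le y\le1.2,\\ 2.64\,(1.4-y),&1.2\le y\le1.4,\\ 0,&y\ge1.4.\end{cases}\tag{13}$$

The next two lemmas are proved in the Appendix.

**Lemma 4.** *The only antiperiodic solution of $y''+y+w(y)=-P_*\cos s$ is $y_*$.*

**Lemma 5.** *If $y''+y^3=-P_*\cos(s-\theta)$ on $\mathbb R$, with $y(0)\ge1.2$ and $y'(0)=0$, then $\inf y<-0.92$.*

Together they show that the jump affects every motion.

**Proposition.** *There are absolute constants $K_0,\epsilon_0>0$ with the following property. Let $u$ be continuous, put $U=\limsup|u|$, and suppose that $|k|,\delta,U,|P-P_*|\le\epsilon_0$. If*

$$P>P_*(k,\delta)+K_0U,$$

*then every solution of Eq. (4) with $(y,y')$ bounded satisfies $\limsup y-\liminf y\ge2.12$.*

*Proof.* In both steps we argue by contradiction, along a sequence with $k,\delta,U\to0$ and $P\to P_*$.

*Step 1: $\limsup|y|\ge1.2$.* Otherwise $|y|<1.2$ eventually. Taylor's inequality $|y'|\le\sup|y|+\frac12\sup|y''|$, with suprema over $[s-1,s+1]$, and Eq. (4) then give $|y'|<3$ eventually. So $y$ solves the equation of Lemma 3 with

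$$N(y,y')=y+w(y)+k\sigma(y)+\delta\sigma(y'),$$

where $\sigma$ clips its argument to $[-3,3]$. Choose $U'>U$ with $U'\to0$ and $P>P_*(k,\delta)+K_0U'$. Lemma 3 provides an antiperiodic solution $Y$ with input $|v|\le U'$.

Since $Y''+Y$ is uniformly bounded, so is $QY$. If the first harmonic of $Y$ diverged, then $w(Y)\to0$ in $L^1$, and the first harmonic of the equation would give $P\to0$. Hence $Y$ and $Y''$ are uniformly bounded. A subsequence converges in $C^1$, and by Lemma 4 its limit is $y_*$.

For late terms the cutoffs are therefore inactive, and $Y$ solves Eq. (4) with input $v$. After a time shift, $Y=a\cos s+r$, with $a\to a_*$ and $r=\mathcal GQ(Y^3-v)$. The operator $\mathcal GQ$ is bounded from the supremum norm to $\|\cdot\|$. So $r$ lies in the contraction ball of Eq. (5), and $\|Y-y_a\|=O(U')$.

The first harmonic now gives $P\le|\Phi(a;k,\delta)|+K_0U'$, with an absolute constant that we take as the definition of $K_0$. This contradicts the choice of $U'$.

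*Step 2: the full swing.* Suppose the amplitude is below 2.12, and put $R=\limsup|y|$. If $R>2.12$, averaging Eq. (4) gives

$$(R-2.12)^3\le|k|R+U.\tag{14}$$

Thus $R\le3$ for late terms, and $\limsup|y'|$ is uniformly bounded as before.

Replacing $y$ by $-y(s+\pi)$ if necessary, Step 1 gives $\limsup y\ge1.2$. Translate to late times at which $y$ approaches its upper limit, and pass to a locally convergent subsequence. The limit solves the equation of Lemma 5. It has a maximum $M\ge1.2$ at $s=0$ and stays at or above $M-2.12\ge-0.92$. This contradicts Lemma 5. ∎

*Proof of Theorem 1.* The driver bound gives $U\le c\omega^{-3}$, uniformly in $\tau$, $\omega_1$ and the history. Take $K>K_0c$.

In the band (10), $P\to P_*$ as $\omega\to\infty$, so the Proposition gives $A^{(C)}\ge2.12\,\omega$. By Lemma 2 and Eqs. (7) and (8), the uncoupled small orbit is stable and has $A^{(0)}<2(\frac23+0.01)\omega<1.354\,\omega$. Thus $G>1.56$, and Lemma 1 gives $\eta_T\to\infty$.

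Lemma 2 also provides a stable response near the large orbit. The share of its variance at frequency $\omega$ is at least $[1+(0.14/1.2)^2]^{-1}-o(1)>0.98$. This proves (a).

For (b), take the response near the coupled small orbit. The amplitude of the small orbit is uniformly continuous in $(P,k,\delta)$ up to the saddle-node. The coupled and uncoupled values of $k$ differ by $C/\omega^2$, so $G\to1$.

For (c), the Proposition with $u=0$ gives $A^{(0)}\ge2.12\,\omega$ for every uncoupled motion. The response near the large orbit has $A^{(C)}<2.95\,\omega$ by Eq. (7). Hence $G<1.4$. ∎

### D. The effect of the coupling

*Bidirectional coupling.* The Proposition uses only the size of the input, so it still applies when the response acts back on the driver.

**Corollary.** *Add $C'(x_2-x_1)$, with fixed $C'\ge0$, to the right side of Eq. (1). There is $K'$ such that, for large $\omega$ and $f_C+K'\sqrt\omega\le f<f_0$, every solution has $\eta_T\to\infty$ and gain $G>1.56$ over the uncoupled small orbit. This holds for every delay.*

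*Proof.* Constants may now depend on $C'$. Applying Eq. (3) and Halanay's inequality to the sum of the two functions $W$ shows that all solutions are bounded. For the driver alone, $\dot W\le-cW+\frac c2W(t-\tau)+c'(1+x_2^2)$. Therefore

$$\limsup x_1^4\le c(1+\limsup x_2^2),\qquad \langle x_1^4\rangle\le c(1+\langle x_2^2\rangle).$$

With the second bound, Eqs. (11) give $\langle x_2^4\rangle\le c(1+\langle x_2^2\rangle)$ and again bound $f$. So $\eta_T\to\infty$ for large $f$.

The first bound gives $U\le c\omega^{-3}(1+\sqrt{\omega R})$. If $A^{(C)}<2.12\,\omega$, Eq. (14) forces $R\le3$ for large $\omega$. Then $U\le c\omega^{-5/2}$, which contradicts the Proposition when $K'$ is large. ∎

*Onset at the reference coupling.* We finally give a non-asymptotic result inside the window explored in Ref. [4], where coherence is reported at $(f,\omega)=(0.107,2.044)$. The lower bound on the amplitude uses a projection of Lazer–Leach type [8].

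**Theorem 2.** *Take the reference parameters, and suppose that the driver tends to one of its equilibria $\pm\sqrt{3/2}$. Let*

$$2\le\omega\le2.2,\qquad 0<f\le0.06\,(\omega^2-2).$$

*Then the uncoupled oscillator has an asymptotically stable periodic orbit in each well. Relative to these orbits, every coupled response has $G>1.5$ and $\eta_T\to\infty$.*

*Proof.* Put $\ell=f/(\omega^2-2)\le0.06$. For $C=0$ and $x_2=1+\xi$,

$$\ddot\xi+\mu\dot\xi+2\xi=f\cos\omega t-3\xi^2-\xi^3.$$

On $2\pi/\omega$-periodic functions, the inverse of the left side has norm at most $1/2$, and it sends the forcing to a function of norm at most $\ell$. This defines a contraction of the ball $\|\xi\|\le1.12\,\ell$. Its fixed point has $A^{(0)}\le2.24\,\ell$.

After removing the factor $e^{-\mu t/2}$, the variational equation has stiffness $2+6\xi+3\xi^2-\mu^2/4\in(1.59,2.42)$. By Zhukovskii's criterion [16], a Hill equation of period $2\pi/\omega$ has only bounded solutions if its stiffness lies strictly between $\omega^2/4$ and $\omega^2$. The orbit is therefore asymptotically stable. The other well follows by symmetry.

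For the coupled system we may assume $x_1\to\sqrt{3/2}$. The biased equilibrium of Ref. [4] solves $x_e^3+0.66\,x_e=1.66\sqrt{3/2}$. Thus $x_e\approx1.0944$ and $\omega_n^2=0.66+3x_e^2\approx4.253$. With $\xi=x_2-x_e$,

$$\ddot\xi+\mu\dot\xi+\omega_n^2\xi+H=f\cos\omega t+o(1),\qquad H=\xi^2(3x_e+\xi).$$

Suppose that $A=A^{(C)}\le3.36\,\ell<0.202$. Averaging along a subsequence gives $\omega_n^2\langle\xi\rangle+\langle H\rangle=0$. Since $\omega_n^2\xi+H$ has the sign of $\xi$, the asymptotic range of $\xi$ contains zero. So eventually $0\le H\le3.5\,\xi^2$, and $\langle H\rangle<0.143$. The variance of $\xi$ is at most $A^2/4$, which gives

$$\langle H\rangle\le3.5\left(\tfrac14A^2+\langle H\rangle^2/\omega_n^4\right)\le0.875A^2+0.03\langle H\rangle.$$

Hence $\langle H\rangle\le A^2$.

The first harmonic of $\xi$ has amplitude at most $2A/\pi$. Projecting onto $e^{i\omega t}$ therefore gives

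$$f\le\tfrac2\pi DA+2A^2,\qquad D=|\omega_n^2-\omega^2+i\mu\omega|.$$

It follows that $\omega^2-2-2.14D\le22.6\,\ell<1.36$. The left side is concave in $\omega^2$ and exceeds 1.45 at both $\omega=2$ and $\omega=2.2$, a contradiction. Thus $G>3.36/2.24=1.5$, and Lemma 1 gives $\eta_T\to\infty$. ∎

## IV. Conclusions

We have proved that coupling–forcing induced coherence does not require a regular driver and is not confined to a bounded part of the forcing plane. It occupies an unbounded band near $f=P_*\omega^3$, of width asymptotic to $bC\omega$, for every delay, history and coupled initial condition. The stiffness supplied by the coupling opens the band, while the driver moves its lower edge by at most a bounded amount. With bidirectional coupling, coherence persists in all but a vanishing fraction of the band's width. These results are compatible with the loss of localization seen at large delays in Ref. [4], which concerns much weaker forcing.

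The analysis has some limitations. Theorem 1 is asymptotic, and we have not computed $\omega_0$ or shown that its band connects to the region of Theorem 2. The boundaries for a periodic driver near $\omega\approx2$ remain open. The gain is measured against a specified uncoupled attractor. Any common initial state in its basin satisfies the criterion of Ref. [4] in the long-time limit, but we do not claim that the state $(0.5,0.5)$ used there lies in that basin. Finally, the factor 1.56 has not been optimized.

## Appendix: Estimates for the limiting equation

*Proof of Lemma 4.* Shift time so that $y=a\cos s+r$ with $r=Qr$. Then $r''+r=-Qw(a\cos s+r)$. The Lipschitz constant of $w$ is 3.32, so this is a contraction in $L^2$ with constant $3.32/8$. By uniqueness, $r$ is even. The shifted forcing is then even too, so the shift is a multiple of $\pi$.

Thus $y$ is even in the original time, with $y'(0)=y(\pi/2)=0$. Projection onto $\cos s$ gives

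$$P_*=-\frac4\pi\int_0^{\pi/2}w(y)\cos s\,ds.\tag{A1}$$

*Case 1: $y\ge0$ on $[0,\pi/2]$.* Then $y$ is concave and decreasing there. If $y(0)>1.2$, the energy balance gives $y'^2\ge(1.2^4-1)/2>0.732^2$ wherever $y\le1$. By Eq. (A1),

$$P_*\le\frac4{0.732\,\pi}\int_0^1(y-y^3)\,dy<0.435,$$

contrary to Eq. (8). Hence $y\le1.2$, and $y$ solves the cubic equation.

Since $\Phi'(a_*)=0$, the even function $\varphi=\partial_ay_a|_{a_*}$ solves $\varphi''+3y_*^2\varphi=0$, with $\varphi(0)>0$ and $\varphi(\pi/2)=0$. Its zeros are more than $\pi/2$ apart because $3y_*^2<4$. So $\varphi>0$ on $[0,\pi/2)$. Also $y_*>0$ there, by the maximum principle on $(-\pi/2,\pi/2)$, since $-y_*''-y_*^2\,y_*=P_*\cos s$ and $y_*^2<1$.

Subtract the equations for $y$ and $y_*$ and integrate against $\varphi$. This yields

$$\int_0^{\pi/2}\varphi\,(y-y_*)^2(y+2y_*)\,ds=0,$$

so $y=y_*$.

*Case 2: $y$ is negative somewhere in $[0,\pi/2]$.* The function $z=-y$ solves $z''+z+w(z)=P_*\cos s$ and has a positive local maximum at some $s_1\in[0,\pi/2)$. While $z\ge0$ and $|s|\le\pi/2$, we have $z''+1.44z\ge0$. Variation of constants gives

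$$z(s)\ge z(s_1)\cos[1.2(s-s_1)]\qquad\text{for }|s-s_1|\le\tfrac{5\pi}{12},\ |s|\le\tfrac\pi2.$$

Therefore $s_1\le\pi/12$, and $z\ge0$ on $[0,5\pi/12]$.

If $z(s_1)>1$, then $z>0.95$, and hence $z''<0$, on $[0,s_1]$. Together with $z'(0)=0$, this forces $s_1=0$. The argument applies to every local maximum above 1. So the part of $[0,\pi/2]$ where $z>1$ is either empty or an interval $[0,s_2)$ on which $z$ decreases.

On that interval $0\le w(z)\le0.528$, so $-z''\ge w(z)+\frac59\ge2w(z)$. Put $B(s)=\int_{z(s)}^{z(0)}w$. Then $|z'|\ge2\sqrt B$ and $B'\ge2w(z)\sqrt B$, whence

$$\int_0^{s_2}w(z)\,ds\le\left(\int_1^{1.4}w\right)^{1/2}=\sqrt{0.1012}<0.319.$$

On the rest of $[0,5\pi/12]$ we have $w(z)\le0$. The interval $[5\pi/12,\pi/2]$ contributes at most $0.528\,(1-\sin\frac{5\pi}{12})<0.018$ to $\int w(z)\cos s\,ds$. Equation (A1) then gives $P_*<\frac4\pi(0.337)<0.43$, a contradiction. ∎

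*Proof of Lemma 5.* Put $M=y(0)$. Reversing time if necessary, we may assume $\sin\theta\ge0$.

*Case 1: $\cos\theta\le0$.* Suppose that $y\ge-0.92$ everywhere. Let $\nu=4/5$ and $\beta=2\nu/\sqrt3>0.92$. The inequality $(y+\beta)(y-\beta/2)^2\ge0$ gives

$$y''+\nu^2y\le\beta^3/4-P_*\cos(s-\theta).$$

The variation-of-constants kernel is nonnegative up to $s=\pi/\nu=5\pi/4$. Therefore

$$y\!\left(\tfrac{5\pi}4\right)\le-M+\frac{2\beta}3+\frac{P_*}{0.36}\left[\left(1-\tfrac1{\sqrt2}\right)\cos\theta-\tfrac1{\sqrt2}\sin\theta\right].$$

The bracket is at most $-(1-1/\sqrt2)$. So the right side is below $-1.2+0.616-0.357<-0.92$, a contradiction.

*Case 2: $\cos\theta>0$.* The free solution $M\,\mathrm{cn}(Ms,1/\sqrt2)$ descends from $M$ to $-M$ in time $2\mathbf K/M<\pi$, where $\mathbf K=1.8540\ldots$ is the complete elliptic integral. Let $t_0(z)$ be the time at which it passes the level $z$. For $0\le z\le M$, we have $t_0(z)<\pi/2$ and $t_0(z)+t_0(-z)<\pi$. Hence

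$$\int_m^M\cos t_0(z)\,dz>0\qquad(-M\le m<M).\tag{A2}$$

For the forced solution, the energy gained is

$$E(s)=\tfrac12y'^2+\tfrac14(y^4-M^4)=-P_*\int_0^s\cos(t-\theta)\,y'(t)\,dt.$$

It is positive for small $s>0$. While $E>0$ and $y>-M$, the solution decreases and reaches each level $z$ no later than $t_0(z)<\pi$. During this time $\sin\theta\sin t\ge0$, so

$$E(s)\ge P_*\cos\theta\int_{y(s)}^M\cos t_0(z)\,dz.$$

By Eq. (A2), $E$ cannot return to zero before $y$ reaches $-M$. Hence $\inf y\le-M<-0.92$. ∎
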